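# A short construction of multifractal embedded branching processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the existence theorem of Decrouez and Jones for multifractal embedded branching processes. The path is built directly from its crossing tree, with no auxiliary process or time change. One truncation estimate supplies the crossing durations, and stationarity across levels shows that the process is defined for all time. The moment conditions are weakened and one assumption is removed.

We also show that the crossing times of this construction need not be first passage times of the limit process. If they are required to be, the theorem needs a further condition on the orientation distributions. We find a condition that is necessary and sufficient.

## 1. Introduction

The fluctuations of a continuous process $X$ with $X(0)=0$ can be recorded one spatial scale at a time, through the level $n$ passage times

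$$T^n_0=0,\qquad T^n_{k+1}=\inf\{t>T^n_k:\ |X(t)-X(T^n_k)|=2^n\},\qquad n\in\mathbb Z. \tag{1.1}$$

These times cut the path into crossings of size $2^n$. Each crossing is made up of crossings of half its size, so the crossings form a tree. For Brownian motion this is a Galton–Watson tree, and the process can be recovered from the corresponding nested random walks, as in Knight's construction [11]. Nested walks also give processes on the Sierpiński gasket [3, 9].

Decrouez and Jones [8] start from a two-type Galton–Watson tree, and take the crossing durations from a multiplicative cascade of the kind studied in [10]. Their main result, [8, Theorem 3.1], is that these data define a continuous process on $\mathbb R_+$, the Multifractal Embedded Branching Process (MEBP). Constant weights give the canonical process (CEBP) of [8, Theorem 2.1], whose modulus of continuity is studied in [7].

The proof in [8], the only one we know, has three stages. First the CEBP is obtained as a limit of random walks, using the multitype Kesten–Stigum theorem. Next a cascade measure is built from convergence theorems for multitype branching random walks [5, 6]. Theorems of O'Brien, of Liu and Rouault, and of Biggins are used to show that it gives a continuous, strictly increasing time change. Finally the process is extended to $\mathbb R_+$ by a law of large numbers, under an additional assumption on the weights.

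Our proof uses none of those theorems. It rests on three observations.

1. If each step of each approximating walk is given its *final* duration, then the walks converge uniformly for a deterministic reason.
2. The errors in the linear recursion for the cascade are summable in $L^1$. This gives the almost sure limit, its mean and its division between the two types at once.
3. The ratios of the durations of the first crossings at successive levels are identically distributed and exceed 1. Their product is therefore infinite, and no additional assumption is needed.

The cascade limit theorem in the second point is known in substance [4, 5, 6]. Truncating increments is a classical approach to such results (see Asmussen [1]), and short proofs by size-biasing are given in [12, 13]. We include a proof so that no part of the difficulty is left in a citation. The only named results we quote are the Perron–Frobenius theorem, Kolmogorov's extension theorem and the Galton–Watson extinction criterion.

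One point in the statement needs correcting. The proof in [8] obtains the crossing times as limits of passage times of the approximating walks. The definitions there identify them with the passage times (1.1) of the limit process. The two can differ, and under the second reading Theorems 2.1 and 3.1 of [8] are false for some distributions (Example 4.1). We prove the theorem under the first reading for all the distributions allowed in [8] (Theorem 3.1). We prove it under the second reading in every case where it is true (Theorem 4.1). We have not found this distinction in the literature.

Section 2 passes from a tree to a path. Section 3 constructs the random tree, proves the existence theorem and recovers the time change. Section 4 deals with passage times.

## 2. EBP and the crossing tree

We identify the orientations $+$ and $-$ with $\pm1$. A *word of type $i$* consists of finitely many *excursions*, that is, pairs $+-$ or $-+$, followed by the pair $ii$. There may be no excursions.

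A *crossing tree* has a node $x=(n,k)$ for each level $n\in\mathbb Z$ and position $k\ge1$. The node carries an orientation $\alpha^n_k$, a word $A^n_k$ of type $\alpha^n_k$ and length $Z^n_k$, and a duration $D^n_k\in(0,\infty)$. We also write $\alpha_x$, $A_x$, and so on. Level $n-1$ is divided into consecutive blocks of lengths $Z^n_1,Z^n_2,\dots$, and the $k$th block forms the children $x1,\dots,xZ_x$ of $x=(n,k)$. We require that their orientations spell $A_x$, and that

$$D_x=\sum_{l=1}^{Z_x}D_{xl}\quad\text{for every }x,\qquad\qquad \sum_{k\ge1}D^n_k=\infty\quad\text{for every }n. \tag{2.1}$$

Given such a tree, define the crossing times and positions by

$$T^n_k=\sum_{l\le k}D^n_l,\qquad y^n_k=2^n\sum_{l\le k}\alpha^n_l .$$

Let $Y^n:\mathbb R_+\to\mathbb R$ be the linear interpolation of the points $(T^n_k,y^n_k)$, $k\ge0$. The node $x=(n,k)$ occupies the time interval $I_x=[T^n_{k-1},T^n_k]$ and starts from $y_x=y^n_{k-1}$.

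The entries of a word of type $i$ sum to $2i$. Together with (2.1), this shows that each point $(T^n_k,y^n_k)$ is also an interpolation point of $Y^{n-1}$. The children of $x$ subdivide $I_x$, and each starts from $y_x$ or from $y_x\pm2^{n-1}$.

**Lemma 2.1.** *For $m\le n$, the $T^n_k$ are the level $n$ passage times of $Y^m$. As $m\to-\infty$, $Y^m$ converges uniformly on $\mathbb R_+$ to a continuous function $Y$. For every node $x=(n,k)$ we have $Y(T^n_k)=y^n_k$ and*

$$|Y(t)-y_x|\le2^n\qquad\text{for }t\in I_x. \tag{2.2}$$

*Proof.* For $m\le n$ we have $Y^m(T^n_k)=y^n_k$. We claim that also

$$|Y^m(t)-y^n_{k-1}|<2^n\qquad\text{for }T^n_{k-1}\le t<T^n_k .$$

This is clear if $n=m$. If $n>m$, then $t$ lies in the half-open interval of a child of $(n,k)$, and that child starts within $2^{n-1}$ of $y^n_{k-1}$. So the claim follows by induction on $n$.

The claim identifies the passage times of $Y^m$. It also gives $\sup_t|Y^m(t)-Y^{m'}(t)|\le2^{n+1}$ whenever $m,m'\le n$. Hence the $Y^m$ converge uniformly, and the remaining assertions follow on taking limits. ∎

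We call $Y$ the *path* of the tree. If a continuous function $X$ with $X(0)=0$ has all its passage times finite, then these define a crossing tree. Since $|X-Y^n|\le2^{n+1}$, the path of that tree is $X$.

For $i=\pm$, let $p^i_A$ be a distribution on words of type $i$.

**Definition 2.1.** An *embedded branching process* (EBP) with orientation distributions $p^\pm_A$ is the path of a random crossing tree with the following property. For each $n$, given the level $n$ orientations, the words $A^n_k$ are independent, have laws $p_A^{\alpha^n_k}$, and are independent of the words at all higher levels. The EBP is *strict* if its crossing times are almost surely its own passage times (1.1).

EBP and strict EBP correspond to the first and second readings described in the Introduction. In either case the descendants of a node form a two-type Galton–Watson tree. Throughout we make the following assumption.

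**Assumption 2.1.** For $i=\pm$, a word with law $p^i_A$ contains an excursion with positive probability.

This is the condition $\mu^\pm>2$ in [8, Assumption 2.1], where $\mu^i$ is the mean length of a word with law $p^i_A$.

## 3. From the crossing tree to MEBP

We now attach a weight $R_x(l)$ to the branch from $x$ to $xl$. Given $\alpha_x=i$ and $A_x=a$, the vector $R_x$ has a prescribed law $F^i_{R|a}$ on $(0,\infty)^{|a|}$. We call $(A_x,R_x)$ the *family* of $x$.

### 3.1. The crossing durations

Let $\mathbb P^i$ be the law of the weighted Galton–Watson tree grown from one root of orientation $i$. In this subsection $|x|$ denotes the generation of $x$, and $\rho_x$ is the product of the weights from the root to $x$. We omit the subscript for quantities at the root. Put

$$S_x=\sum_{l}R_x(l),\qquad m_{ij}(\theta)=\mathbb E^i\sum_{l:\,A(l)=j}R(l)^\theta,\qquad M(\theta)=(m_{ij}(\theta))_{i,j=\pm}.$$

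By Assumption 2.1 the entries of $M(\theta)$ are positive. When they are finite, let $\mu(\theta)$ be the largest eigenvalue.

**Assumption 3.1.** $M(1)$ is finite and $\mu(1)=1$. For some $p\in(1,2]$, $M(p)$ is finite and $\mu(p)<1$. Finally, $\mathbb E^i(S\log^+S)<\infty$ for $i=\pm$.

This follows from [8, Assumption 3.1]. There $M(\theta)$ is finite near 1, $\mu(1)=1$ and $\mu'(1)<0$, so any $p$ slightly above 1 will do. The last condition is assumed there when the law of the weights does not depend on the orientation. Otherwise a moment of $S$ of order greater than 1 is assumed.

By the Perron–Frobenius theorem, if $M(\theta)$ is finite then $\mu(\theta)^{-n}M(\theta)^n$ converges to a finite matrix. For $M=M(1)$ the limit is $\mathbf{vu}$. Here $\mathbf u=(u^+,u^-)$ and $\mathbf v=(v^+,v^-)^T$ are the positive left and right eigenvectors, with $u^++u^-=1$ and $\mathbf{uv}=1$. Define

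$$L_n=\sum_{|x|=n}\rho_x,\qquad Q_n=\Big(\sum_{|x|=n}\rho_x^2\Big)^{1/2},\qquad \gamma=\mu(p)^{1/p}\in(0,1).$$

The mean of $\sum_{|x|=n}\rho_x^\theta$ under $\mathbb P^i$ is the $i$th row sum of $M(\theta)^n$. Also $Q_n\le(\sum_{|x|=n}\rho_x^p)^{1/p}$, because $p\le2$. Jensen's inequality therefore gives a constant $C$ such that

$$\mathbb E^iL_n\le C,\qquad \mathbb E^iQ_n\le C\gamma^n. \tag{3.1}$$

Let $\mathbf W(n)$ be the row vector with entries $\sum_{|x|=n,\,\alpha_x=j}\rho_x$, $j=\pm$. Put $W=\limsup_nL_n$, and let $W_x$ be the same function of the subtree rooted at $x$.

**Lemma 3.1.** *Under Assumptions 2.1 and 3.1, the following hold for $i=\pm$.*

*(a) $\mathbf W(n)\to W\mathbf u$, $\mathbb P^i$-almost surely and in mean, and $\mathbb E^iW=v^i$.*

*(b) Almost surely, for all $x$, we have $0<W_x<\infty$ and*

$$W_x=\sum_{l=1}^{Z_x}R_x(l)W_{xl}. \tag{3.2}$$

*(c) $\max_{|x|=n}\rho_xW_x\to0$ almost surely.*

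*Proof.* (a) Let $\mathcal F_n$ be generated by the families of the nodes with $|x|<n$. Put $\boldsymbol\Delta_n=\mathbf W(n+1)-\mathbf W(n)M$. Its $j$th entry is

$$\Delta^j_n=\sum_{|x|=n}\rho_x\big(S^j_x-\mathbb E^i(S^j_x\mid\mathcal F_n)\big),\qquad\text{where } S^j_x=\sum_{l:\,A_x(l)=j}R_x(l)\le S_x .$$

Given $\mathcal F_n$, the summands are independent and centred.

Fix $K>0$. Split $S^j_x$ into $S^j_x\mathbf 1\{S_x\le K\}$ and $S^j_x\mathbf 1\{S_x>K\}$, and centre each part. The first parts contribute a sum whose conditional variance is at most $K^2Q_n^2$. The second parts contribute a sum whose conditional absolute mean is at most $2h(K)L_n$, where $h(K)=\mathbb E^+(S;S>K)+\mathbb E^-(S;S>K)$. So by (3.1),

$$\mathbb E^i|\Delta^j_n|\le CK\gamma^n+2Ch(K).$$

Take $K=\gamma^{-n/2}$. The number of $n\ge0$ with $\gamma^{-n/2}<S$ is at most $1+2\log^+S/\log(1/\gamma)$. The $S\log^+S$ condition therefore gives $\sum_nh(\gamma^{-n/2})<\infty$, and hence

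$$\mathbb E^i\sum_{n\ge0}|\boldsymbol\Delta_n|<\infty .$$

The powers of $M$ are bounded and converge to $\mathbf{vu}$. By dominated convergence,

$$\mathbf W(n)=\mathbf W(0)M^n+\sum_{k<n}\boldsymbol\Delta_kM^{n-1-k}\ \longrightarrow\ \Big(\mathbf W(0)+\sum_{k\ge0}\boldsymbol\Delta_k\Big)\mathbf v\,\mathbf u$$

almost surely and in mean. Adding the two entries shows that $L_n\to W=v^i+\sum_k\boldsymbol\Delta_k\mathbf v$. This has mean $v^i$, since the $\boldsymbol\Delta_k$ are centred.

(b) By (a), each $W_x$ is a finite limit. We obtain (3.2) by decomposing the sum that defines this limit over the finitely many children of $x$.

Let $q=\mathbb P^i(W=0)$. The last two children of the root have orientation $i$, and given the family of the root their subtrees are independent. So (3.2) gives $q\le q^2$. Since $\mathbb E^iW>0$ we have $q<1$, and therefore $q=0$.

(c) By (3.2) the maximum is nonincreasing in $n$. For any $K>0$ it is at most

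$$KQ_n+\sum_{|x|=n}\rho_xW_x\mathbf 1\{W_x>K\}.$$

Conditioning on $\mathcal F_n$ and using (3.1), the mean of this bound is at most $CK\gamma^n+C\max_j\mathbb E^j(W;W>K)$. Let $n\to\infty$ and then $K\to\infty$. ∎

Part (c) is not needed for Theorem 3.1. It is used only for the time change and in Section 4.

### 3.2. Extending the construction to $\mathbb R_+$

Let $\pi$ be a stationary distribution for the two-state transition matrix $\mathbb P^i(A(1)=j)$. It is unique unless this matrix is the identity, in which case any choice will do. Under $\mathbb P^\pi=\sum_i\pi_i\mathbb P^i$, the subtree rooted at the first child again has law $\mathbb P^\pi$.

By Kolmogorov's extension theorem there are therefore weighted trees $\Upsilon^N$, $N\in\mathbb Z$, each with law $\mathbb P^\pi$, such that $\Upsilon^{N-1}$ is the subtree at the first child of the root of $\Upsilon^N$. Place the root of $\Upsilon^N$ at level $N$ and take the union of these trees. Since $\Upsilon^N$ has at least $2^{N-n}$ nodes at level $n\le N$, each level of the union is an infinite sequence $(n,1),(n,2),\dots$. The root of $\Upsilon^N$ is $(N,1)$.

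Define $\rho$ on the whole tree by $\rho^0_1=1$ and $\rho_{xl}=\rho_xR_x(l)$. In particular $\rho^N_1=\prod_{m=1}^N1/R^m_1(1)$ for $N\ge1$.

This is the tree, with the rescaled weights, that is built level by level in [8, Section 3.3]. (In the displayed formula for $\rho_{n:\mathbf i}$ there, $n\wedge|\mathbf i|$ has to be read as $n$ for the durations to add up. This affects only positive levels.)

**Theorem 3.1.** *Let $p^\pm_A$ and $F^\pm_{R|a}$ satisfy Assumptions 2.1 and 3.1. Then there is a continuous EBP $Y$ on $\mathbb R_+$ with orientation distributions $p^\pm_A$ and crossing durations*

$$D_x=\rho_xW_x .$$

*For each $n$, given the level $n$ orientations, the variables $W^n_k$ are mutually independent, and are independent of all the families $(A^m_l,R^m_l)$ with $m>n$. The conditional law of $W^n_k$ depends only on $\alpha^n_k$, and $\mathbb E(W^n_k\mid\alpha^n_k=i)=v^i$.*

*Proof.* **Step 1.** We show that the durations $D_x=\rho_xW_x$ define a crossing tree. Apply Lemma 3.1(b) to each $\Upsilon^N$. Almost surely, all the durations are positive and finite and satisfy the first half of (2.1).

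For the second half, consider the ratio

$$G_N=\frac{D^N_1}{D^{N-1}_1}=\frac{W^N_1}{R^N_1(1)\,W^{N-1}_1}.$$

It is a fixed function of $\Upsilon^N$, so its law does not depend on $N$. It exceeds 1 almost surely, because $(N,1)$ has at least two children. If the increasing sequence $D^N_1$ is bounded, then $G_N\to1$. So for every $\varepsilon>0$, Fatou's lemma gives

$$\mathbb P\Big(\sup_ND^N_1<\infty\Big)\le\liminf_{N\to\infty}\mathbb P(G_N<1+\varepsilon)=\mathbb P(G_0<1+\varepsilon).$$

The right side tends to 0 with $\varepsilon$, so $D^N_1\to\infty$ almost surely. Since $\sum_kD^n_k\ge D^N_1$ for all $N\ge n$, (2.1) holds. Lemma 2.1 now gives a continuous path $Y$ on $\mathbb R_+$.

**Step 2.** We check the dependence structure. Fix $n$ and $K$, and take $N>n$ with $2^{N-n}\ge K$. Let $\mathcal G_N$ be generated by the families in $\Upsilon^N$ at levels above $n$. By the branching property of $\Upsilon^N$, given $\mathcal G_N$ the subtrees rooted at $(n,1),\dots,(n,K)$ are independent, with laws $\mathbb P^{\alpha^n_k}$.

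This conditional law does not depend on $N$. The $\mathcal G_N$ increase, and they generate the $\sigma$-field of all families above level $n$. So the same conditional law holds given that $\sigma$-field, and it involves only the level $n$ orientations.

Both $A^n_k$ and $W^n_k$ are functions of the subtree rooted at $(n,k)$. The EBP property and the assertions about the $W^n_k$ follow, with the mean given by Lemma 3.1(a). ∎

The process $Y$ is the MEBP of [8]. By Lemma 3.1(a), the $W_x$ are the branching random walk limits used there.

**Remark 3.1.** Theorem 3.1 does not use [8, Assumption 3.2], which imposes a negative drift on the logarithms of the weights of first children. Nor does it use the $Z\log Z$ condition in [8, Assumption 2.1].

### 3.3. The CEBP and the time change

Suppose now that also $\mathbb E^i(Z\log Z)<\infty$ for $i=\pm$, and let $\mu=\mu(0)$. Both column sums of $M(0)$ equal $\frac12(\mu^++\mu^-)$, so this is the value of $\mu$, and $\mu>2$. For the constant weights $1/\mu$, the largest eigenvalue at $\theta$ is $\mu^{1-\theta}$ and $S=Z/\mu$. So Assumption 3.1 holds, and Theorem 3.1 gives the CEBP $X$ of [8, Theorem 2.1].

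**Corollary 3.1.** *Build $X$ and $Y$ from the same words $A_x$. Almost surely there is an increasing homeomorphism $\mathcal M$ of $\mathbb R_+$ with $Y=X\circ\mathcal M^{-1}$.*

*Proof.* Map the $k$th level $n$ crossing time of $X$ to that of $Y$. Any two crossing times can be compared at a common level, so this map is well defined and strictly increasing. By Lemma 3.1(c), applied to each $\Upsilon^N$, both sets of crossing times are dense in $\mathbb R_+$. The map therefore extends to an increasing homeomorphism $\mathcal M$. The continuous functions $X$ and $Y\circ\mathcal M$ agree on a dense set, and so are equal. ∎

## 4. Crossing times and passage times

The strict inequality in the proof of Lemma 2.1 can become an equality in (2.2). When it does, the limit path reaches a new point of $2^n\mathbb Z$ before the crossing ends.

**Example 4.1.** Let $p^+_A$ be concentrated on the word $(-,+,+,+)$ and $p^-_A$ on $(+,-,-,-)$, and let every weight be $1/4$. Assumptions 2.1, 3.1 and 3.2 of [8] all hold.

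An up crossing from 0 to 1 contains an up crossing from $-\frac12$ to 0. That contains an up crossing from $-\frac34$ to $-\frac12$, and so on. By continuity the path visits $-1$ before the crossing ends. The same happens, by symmetry, for down crossings. So no strict EBP has these orientation distributions.

This is the only kind of obstruction. In a word of type $i$, call the second half of an excursion $(-i,i)$ a *recovery*, and let $\eta$ be the number of recoveries.

A recovery has the same orientation as its parent. Starting from a node of orientation $i$, its recoveries, their recoveries, and so on, therefore form a single-type Galton–Watson process. The offspring law is that of $\eta$ under $p^i_A$. Such a process dies out almost surely if and only if its offspring number has mean at most 1 and is not almost surely equal to 1 [2, Section I.5].

**Assumption 4.1.** For $i=\pm$, $\mathbb E^i\eta\le1$ and $\mathbb P^i(\eta=1)<1$.

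**Theorem 4.1.** *Let Assumption 2.1 hold.*

*(a) Under Assumptions 3.1 and 4.1, the process $Y$ of Theorem 3.1 is a strict EBP.*

*(b) If Assumption 4.1 fails, then no strict EBP has orientation distributions $p^\pm_A$, whatever its crossing durations.*

*Proof.* **Step 1.** Let $Y$ be the path of any crossing tree. For a node $x$ of level $n$ and orientation $i$, define its *front* $f_x=y_x+i2^n$ and its *back* $b_x=y_x-i2^n$. By (2.2), the crossing times are the passage times of $Y$ exactly when, for every $x$, the path avoids $b_x$ on $I_x$ and equals $f_x$ only at the right endpoint of $I_x$.

Applying (2.2) to the children of $x$ gives two facts.

- The path can equal $b_x$ only during a child that starts from $y_x-i2^{n-1}$. These children are the recoveries, and each has back $b_x$.
- The path can equal $f_x$ only during a child that starts from $y_x+i2^{n-1}$. Such a child is either the second half of an excursion $(i,-i)$, and has back $f_x$, or the last child, and has front $f_x$.

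We claim that *$Y$ visits $b_x$ on $I_x$ if and only if there is an infinite line $x=x_0,x_1,\dots$ in which each node is a recovery of the one before.* If $Y$ visits $b_x$, iterating the first fact produces such a line. Conversely, given such a line, the nested closed intervals $I_{x_k}$ have a common point $t$. Every $x_k$ has back $b_x$, so (2.2) gives $|Y(t)-b_x|\le2^{n-k+1}$ for all $k$. Hence $Y(t)=b_x$.

**Step 2.** To prove (a), note that under Assumption 4.1 there is almost surely no infinite line of recoveries from any of the countably many nodes. So no crossing visits its back.

Suppose that $Y(t)=f_x$ with $t\in I_x$. By the second fact, $t$ lies in the interval of the last child of $x$, which has the same front. Repeating this, $t$ lies in the interval of the last descendant of $x$ in every generation. These intervals share their right endpoint with $I_x$, and their lengths tend to 0 by Lemma 3.1(c). So $t$ is that endpoint, and $Y$ is strict.

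**Step 3.** To prove (b), suppose that Assumption 4.1 fails for $i$, and take any EBP with orientation distributions $p^\pm_A$. By Assumption 2.1, the node $(0,1)$ has children of both orientations with positive probability. So some fixed node $x$ has orientation $i$ with positive probability.

Given $\alpha_x=i$, the process of recoveries from $x$ survives with positive probability. Since families are finite, it then contains an infinite line. By Step 1 the path visits $b_x$ on $I_x$, so the EBP is not strict. ∎

**Remark 4.1.** Suppose that, given their number, the excursions are independent and equally likely to be $+-$ or $-+$, as in [7]. Then $\mathbb E^i\eta=(\mu^i-2)/4$ and $\mathbb P^i(\eta=0)>0$, so Assumption 4.1 reduces to $\mu^\pm\le6$. Brownian motion has $\mu^\pm=4$. Thus Theorem 4.1(a) covers the multifractal time changes of Brownian motion considered in [8].
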